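\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vare}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
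\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The mass--momentum threshold for NLS on $\R^d\times\T$]{The optimal mass--momentum threshold for scattering of focusing intercritical NLS on waveguide manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\pt_tu+\Delta_{x,y}u=-|u|^\alpha u$ on $\R^d_x\times\T_y$ with $d\geq1$ and $\frac4d<\alpha<\frac4{d-1}$. Luo proved that solutions with mass $c$ and positive semivirial scatter if their energy is below the ground state energy $m_c$. We replace $m_c$ by a level $m(c,p)$ which also depends on the momentum $p$ in the periodic direction, and we show that this level is optimal for every pair $(c,p)$. It is strictly larger than $m_c+p^2/(2c)$ unless $p\in c\Z$, so the gain does not come from Galilean invariance. We also prove that the maximal scattering size grows exactly logarithmically as the energy approaches $m(c,p)$, and we classify the solutions at this energy. No uniqueness or nondegeneracy of ground states is assumed, and no stability theory is used.
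\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behaviour of large solutions of the focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\pt_tu+\Delta_{x,y}u=-|u|^\alpha u
\end{equation}
on the waveguide $\R^d_x\times\T_y$, where $d\geq1$, $\T=\R/2\pi\Z$ and $\frac4d<\alpha<\frac4{d-1}$ (with no upper bound if $d=1$). By a solution we mean a maximal solution that is continuous in time with values in $H^1=H^1(\R^d\times\T)$. The flow conserves
\begin{gather*}
M(u)=\|u\|_2^2,\qquad E(u)=\frac12\|\nabla_{x,y}u\|_2^2-\frac1{\alpha+2}\|u\|_{\alpha+2}^{\alpha+2},\\
P(u)=\im\int\bar u\,\pt_yu,\qquad P_x(u)=\im\int\bar u\,\nabla_xu .
\end{gather*}
A solution scatters forward (backward) if $e^{-it\Delta_{x,y}}u(t)$ converges in $H^1$ as $t\to+\infty$ ($t\to-\infty$).

In the defocusing case all solutions scatter, by a theorem of Tzvetkov and Visciglia \cite{TV}. For the focusing equation, Luo \cite{Luo1} introduced the semivirial functional and the level
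\[
Q(u):=\|\nabla_xu\|_2^2-\frac{\alpha d}{2(\alpha+2)}\|u\|_{\alpha+2}^{\alpha+2},\qquad
m_c:=\inf\{E(u):M(u)=c,\ Q(u)=0\},
\]
and obtained the following counterpart of the Euclidean results \cite{KM,DHR}. The scattering part is proved in \cite{Luo1} for $d\leq4$ and is the main theorem of \cite{Luo2} for $d\geq5$.

\begin{theorem}[Dynamics below $m_c$, \cite{Luo1,Luo2}]\label{thm luo}
For every $c>0$ the infimum $m_c$ is attained by a positive function. Let $u$ solve \eqref{nls} with $M(u)=c$ and $E(u)<m_c$. If $Q(u(0))>0$, then $u$ is global and scatters in both time directions. If $Q(u(0))<0$ and $|x|u(0)\in L^2$, then $u$ blows up in finite time.
\end{theorem}

For the endpoint exponents and for small data in critical spaces we refer to \cite{Luo3,Luo4,Luo5}. In the intercritical range, Theorem \ref{thm luo} is the strongest large data scattering result that we know of in the literature.

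The number $m_c$ is optimal among thresholds depending on the mass alone. Nevertheless, Theorem \ref{thm luo} misses most values of the momentum when the mass is large. Indeed, its scattering hypotheses imply
\[
|P(u)|\leq\|\pt_yu(0)\|_2^2\leq2E(u)<2m_c,
\]
and $m_c\to0$ as $c\to\infty$. On Euclidean space the momentum can be removed by a Galilean boost. On the waveguide the boosts
\begin{equation}\label{boost}
u\mapsto e^{i(\xi\cdot x+ky-t|\xi|^2-tk^2)}u(t,x-2t\xi,y-2tk)
\end{equation}
exist only for $(\xi,k)\in\R^d\times\Z$, so they change $P$ by multiples of $c$. Hence Theorem \ref{thm luo} yields no scattering solution with $\dist(P(u),c\Z)\geq2m_c$, even after a boost.

We therefore prescribe the momentum as well. For $c>0$ and $p\in\R$ let
\[
\cS(c,p):=\{u\in H^1:M(u)=c,\ P(u)=p\},\qquad m(c,p):=\inf\{E(u):u\in\cS(c,p),\ Q(u)=0\}.
\]
We measure scattering by the norm $\|u\|_{S(I)}:=\|u\|_{L^\ba_{t,x}L^\infty_y(I)}$ with $\ba:=\alpha(d+2)/2$. Our main result identifies $m(c,p)$ as the exact threshold.

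\begin{theorem}[Optimal scattering threshold]\label{main}
Let $d\geq1$, $c>0$ and $p\in\R$.
\begin{enumerate}
\item[(i)] Every solution with $u(0)\in\cS(c,p)$, $E(u)<m(c,p)$ and $Q(u(0))>0$ is global and scatters in both time directions.
\item[(ii)] Let $\Sigma(\delta)$ be the supremum of $\|u\|^\ba_{S(\R)}$ over those solutions in {\rm(i)} for which $E(u)\leq m(c,p)-\delta$. Then $\Sigma(\delta)\sim_{c,p}\log(1/\delta)$ for small $\delta>0$.
\item[(iii)] For every $e>m(c,p)$ there is a solution with $u(0)\in\cS(c,p)$, $P_x(u)=0$, $E(u)=e$ and $Q(u(0))>0$ which blows up in finite time.
\end{enumerate}
\end{theorem}

We call a minimizer $\phi$ of $m(c,p)$ a \emph{ground state}. We shall see that it solves
\begin{equation}\label{elliptic}
-\Delta_{x,y}\phi+\omega\phi+i\nu\pt_y\phi=|\phi|^\alpha\phi
\end{equation}
for some $\omega,\nu\in\R$. It thus generates the wave $\Phi(t,x,y):=e^{i\omega t}\phi(x,y-\nu t)$, which travels around the torus. The next result compares the two thresholds. Set
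\[
\ell(c,p):=\tfrac12\big((2k+1)p-k(k+1)c\big),\qquad k=\lfloor p/c\rfloor .
\]

\begin{theorem}[Size of the threshold and existence of ground states]\label{thm var}\
\begin{enumerate}
\item[(i)] We have $m(c,p)\geq m_c+\frac{p^2}{2c}$, with equality if and only if $p\in c\Z$.
\item[(ii)] We have $0<m(c,p)-\ell(c,p)\leq m_{c/2}$.
\item[(iii)] If $d\leq2$, then $m(c,p)$ is attained for all $(c,p)$. If $d\geq3$, there are $0<c_1<c_2<\infty$ such that $m(c,p)$ is attained whenever $c\notin[c_1,c_2]$ or $p\in c\Z$.
\end{enumerate}
\end{theorem}

For instance $m(c,c/2)>c/4$, whereas $m_c+p^2/(2c)=c/8+o(1)$ for $p=c/2$ and $c\to\infty$.

Our last result includes the endpoint $E=m(c,p)$; for $p=0$ this is the level $E=m_c$ left out in Theorem \ref{thm luo}. Two solutions are called \emph{equivalent} if they differ by a constant phase and by translations in $t$ and $y$. A solution is \emph{unbounded forward} if its $H^1$-norm is unbounded on the forward part of its lifespan, and similarly backward.

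\begin{theorem}[Classification up to the threshold]\label{thm class}
For every ground state $\phi$ there are solutions $\Phi^+$ and $\Phi^-$, with the same values of $M,P,E$ as $\phi$, such that $\pm Q(\Phi^\pm(t))>0$ and
\[
\|\Phi^\pm(t)-\Phi(t)\|_{H^1}\lesssim e^{-\gamma t}\qquad(t\geq0)
\]
for some $\gamma>0$. The solution $\Phi^+$ scatters backward and $\Phi^-$ is unbounded backward. Moreover, let $u$ be any solution with $u(0)\in\cS(c,p)$ and $E(u)\leq m(c,p)$.
\begin{enumerate}
\item[(i)] If $Q(u(0))>0$, then $u$ is global. Either it scatters forward, or it is equivalent to $\Phi^+$ for some ground state $\phi$.
\item[(ii)] If $Q(u(0))=0$, then $u=\Phi$ for some ground state $\phi$.
\item[(iii)] If $Q(u(0))<0$, then either $u$ is unbounded forward, or it is equivalent to $\Phi^-$ for some ground state $\phi$. In the first case $u$ blows up in finite positive time if $|x|u(0)\in L^2$.
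\end{enumerate}
\end{theorem}

Two questions are not settled here. We do not prove that $m(c,p)$ is attained when $d\geq3$, $c\in[c_1,c_2]$ and $p\notin c\Z$; Theorems \ref{main} and \ref{thm class} hold for these parameters in either case. Also, we do not exclude growth in infinite time in Theorem \ref{thm class}(iii) for data of infinite variance.

Let us comment on the proofs and on related work. For $d\geq5$ the derivative of the nonlinearity is not Lipschitz, and the resulting lack of a stability theory led to the use of interaction Morawetz estimates in \cite{Luo2}. We return to the scheme of Kenig and Merle \cite{KM}, in the nonradial form of \cite{DHR}, but obtain the critical solution from weak limits alone. After a subdivision of time in the manner of Bourgain \cite{Bourgain}, we show that well separated concentration points of a solution consume orthogonal parts of its initial mass (Lemma \ref{criterion}).

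On Euclidean space, threshold solutions were classified in \cite{DM1,DR1,CFR,GI}, and logarithmic growth of scattering norms was found for energy-critical equations in \cite{DM2}. We take the structure of the virial arguments from these papers. Their estimates rely on the uniqueness and nondegeneracy of the ground state, and we have no such information about our complex-valued minimizers. Instead, each quantity in the localized virial identity is written as a first variation of one nonnegative functional whose value is $O(Q^2)$, and is therefore $O(|Q|)$ (Lemma \ref{linear}). For variations of the phase this is an argument of Banica \cite{Banica}. The proof of Theorem \ref{main}(iii) adapts \cite{DR2}, and Lemma \ref{trichotomy} is in the spirit of \cite{LZ}. Momentum dependent potential wells appear for other equations in \cite{FHI}, and travelling waves on cylinders with prescribed momentum are constructed for nonzero conditions at infinity in \cite{LGS,MM}.

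\subsection{Notation and definitions}
Constants may always depend on $d$ and $\alpha$, and $a\sim b$ means $a\lesssim b\lesssim a$. Integrals are over $\R^d\times\T$ unless stated otherwise. We write $\Delta=\Delta_{x,y}$, $\la f,g\ra=\re\int f\bar g$ and $F(u)=|u|^\alpha u$, and regard all function spaces as real vector spaces. Put
\begin{gather*}
r:=\alpha+2,\qquad\kappa:=\frac{\alpha d}2\in(2,r),\qquad\theta:=\frac12-\frac1\kappa>0,\qquad s_*:=\frac{d+1}2-\frac2\alpha\in\Big(\frac12,1\Big),\\
K(u):=\|\nabla_xu\|_2^2,\qquad Y(u):=\|\pt_yu\|_2^2,\qquad N(u):=\frac1r\|u\|_r^r,\qquad j(u):=\im(\bar u\nabla_xu).
\end{gather*}
Then $E=\frac12K+\frac12Y-N$ and $Q=K-\kappa N$, and we set
\[
\cI:=E-\kappa^{-1}Q=\tfrac12Y+\theta K .
\]
For $u\neq0$ let $m(u):=m(M(u),P(u))$ and $D(u):=m(u)-E(u)$. Along a solution we abbreviate $Q(t)=Q(u(t))$. For $\lambda>0$ and $z\in\R^d$ define
\[
u^\lambda:=\lambda^{d/2}u(\lambda x,y),\quad\tau_zu:=u(x+z,y),\quad[u]_z:=\|u\|_{L^2(B(z,1)\times\T)},\quad[u]:=\sup_z[u]_z .
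\]
The compact group of phase rotations and $y$-translations is denoted by $\G$.

Boosts with $\xi=0$ preserve $M$, $Q$ and $E-P^2/(2M)$. Hence they preserve $D$, and $m(c,p)-p^2/(2c)$ is $c$-periodic in $p$. Time reversal $u\mapsto\bar u(-t)$ also preserves $Q$ and $D$, so each forward statement below has a backward version.

\section{Strichartz estimates and local control}
Call $(q,\rho)$ admissible if $2<q\leq\infty$ and $\frac2q+\frac d\rho=\frac d2$. For two admissible pairs and $t_0\in I$ we have, by \cite[Prop.~2.2]{TV},
\[
\|u\|_{L_t^qL_x^\rho L_y^2(I)}\lesssim\|u(t_0)\|_2+\|(i\pt_t+\Delta)u\|_{L_t^{\tilde q'}L_x^{\tilde\rho'}L_y^2(I)} .
\]
Let $\bq:=2(d+2)/d<\ba$, and let $(\ba,\rho)$ be admissible. We set
\[
X^0:=L_t^\infty L^2_{x,y}\cap L^\bq_{t,x}L^2_y\cap L^\ba_tL^\rho_xL^2_y,\qquad\|u\|_{X^1}:=\|u\|_{X^0}+\|\nabla_{x,y}u\|_{X^0}.
\]

\begin{lemma}[Refined embedding]\label{embedding}
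There is $\sigma\in(0,1)$ such that
\[
\|u\|_{S(I)}\lesssim\|u\|_{X^1(I)}^{1-\sigma}\sup_{t\in I}[u(t)]^\sigma\qquad\text{and}\qquad\|u\|_{S(I)}\lesssim|I|^\sigma\|u\|_{X^1(I)} .
\]
\end{lemma}

\begin{proof}
For $\Lambda\geq1$ let $u_\Lambda$ be the convolution of $u$ with a standard mollifier in $(x,y)$ of radius $1/\Lambda$. By Young's inequality this operation maps $L^\rho_xL^2_y$ to $L^\ba_xL^\infty_y$ with norm $O(\Lambda^{d/\rho-d/\ba+1/2})=O(\Lambda^{s_*})$. The kernel of $u\mapsto u_{2\Lambda}-u_\Lambda$ has integral zero, so it is $\Lambda^{-1}$ times the divergence of a kernel of the same type. Summing dyadically gives $\|u-u_\Lambda\|_{S}\lesssim\Lambda^{s_*-1}\|u\|_{X^1}$. On the other hand, interpolating between $L^\bq_{t,x}L^\infty_y$ and $L^\infty_{t,x,y}$, or using H\"older in time,
\[
\|u_\Lambda\|_{S(I)}\lesssim\Lambda^{\frac{d+1}2}\min\Big\{\|u\|_{X^0}^{\bq/\ba}\sup_I[u(t)]^{1-\bq/\ba},\ |I|^{1/\ba}\|u\|_{X^0}\Big\}.
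\]
Now optimize in $\Lambda$.
\end{proof}

H\"older's inequality gives
\begin{equation}\label{holder}
\|fg\|_{L^{\bq'}_{t,x}L^2_y}\leq\|f\|_{L^{\ba/\alpha}_{t,x}L^\infty_y}\|g\|_{X^0}.
\end{equation}
By this and Lemma \ref{embedding}, the Duhamel map is a contraction for the $X^0$-metric on a ball of $X^1(I)$ of radius $C\|u(t_0)\|_{H^1}$, once $|I|$ is small in terms of $\|u(t_0)\|_{H^1}$. Solutions are unique in $C_tH^1$ by \cite[Thm.~1.1 and the subsequent remark]{TV}. Hence every solution is locally in $X^1$, and
\begin{equation}\label{apriori}
\|u\|_{X^1(I)}\lesssim\|u(t_0)\|_{H^1}+\|u\|^\alpha_{S(I)}\|u\|_{X^1(I)}.
\end{equation}
The dispersive estimate in $x$ and density also show that, for $f\in L^2$,
\begin{equation}\label{weakzero}
\tau_{x_n}e^{it_n\Delta}f\wto0\quad\text{in $L^2$ whenever }|t_n|+|x_n|\to\infty .
\end{equation}

\begin{lemma}[Local control]\label{local}
For $A>0$ there are $\eta,\eta'>0$ such that the following holds for solutions bounded by $A$ in $L^\infty_tH^1(I)$.
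\begin{enumerate}
\item[(i)] If $\|u\|_{S(I)}\leq\eta$, then $\|u\|_{X^1(I)}\lesssim A$.
\item[(ii)] If $\|u\|_{S(I)}=\eta$, then $|I|>\eta'$ and $\sup_I[u(t)]>\eta'$. In general $\|u\|_{S(I)}^\ba\lesssim_A1+|I|$.
\item[(iii)] For $I=[0,\infty)$, forward scattering is equivalent to $[u(t)]\to0$, and also to $\|u\|_{S(I)}<\infty$.
\item[(iv)] A sequence $u_n$ of such solutions has a subsequence which converges to a solution $v$, weakly in $H^1$ at each time and in $L^2_{\rm loc}$ locally uniformly in time. We write $u_n\wto v$. The $S$-norm is lower semicontinuous under this convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{apriori}, and (ii) from (i) and Lemma \ref{embedding}. Scattering implies $[u(t)]\to0$ by \eqref{weakzero} and Rellich's theorem. By (ii) this implies $\|u\|_{S(I)}<\infty$. The latter gives $u\in X^1(I)$ by (i), and then scattering by \eqref{holder}. In (iv), $\pt_tu_n$ is bounded in $H^{-1}$, so the Arzel\`a--Ascoli theorem gives a limit $v$ that solves \eqref{nls} in distributions. By (i) and (ii) it is locally in $X^1$, hence continuous in $H^1$ by Strichartz and \eqref{holder}. Lower semicontinuity follows from Fatou's lemma.
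\end{proof}

\section{Scattering criterion}
The following lemma takes the place of the nonlinear profile decomposition. It shows that a bounded family of solutions has bounded scattering norms if all weak limits of its translates scatter.

\begin{lemma}[Scattering criterion]\label{criterion}
Let $u_n$ be global solutions, bounded in $L^\infty_tH^1(\R)$, with $\|u_n\|_{S(0,\infty)}\to\infty$ (infinite norms are allowed). Along a subsequence there are $t_n\geq0$ and $x_n\in\R^d$ such that
\begin{enumerate}
\item[(a)] $\tau_{x_n}u_n(t_n+\cdot)\wto v$, where $v$ does not scatter forward;
\item[(b)] $\sup_n\|u_n\|_{S(0,t_n)}<\infty$;
\item[(c)] $\tau_{x_n}e^{it_n\Delta}u_n(0)\wto\psi\neq0$ in $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_n^1,I_n^2,\dots$ be consecutive intervals starting at $0$ with $\|u_n\|_{S(I_n^k)}=\eta$. For fixed $k$ they are defined for large $n$. By Lemma \ref{local}(ii) they have length at least $\eta'$, and there are $t_n^k\in I_n^k$ and $x_n^k$ with $[u_n(t_n^k)]_{x_n^k}\geq\eta'$. After a diagonal extraction we have, for all $k$,
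\[
v_n^k:=\tau_{x_n^k}u_n(t_n^k+\cdot)\wto v^k,\qquad\tau_{x_n^k}e^{it_n^k\Delta}u_n(0)\wto\psi^k,\qquad t_n^k\to t^k\in[0,\infty].
\]
We may also assume that each sequence $(t_n^l-t_n^k,x_n^l-x_n^k)$ either converges, in which case we write $k\approx l$, or tends to infinity. This is an equivalence relation.

We claim that $\|\psi^k\|_2\geq\eta'$. Duhamel's formula reads
\[
\tau_{x_n^k}e^{it_n^k\Delta}u_n(0)=v_n^k(0)-i\int_{-t_n^k}^0e^{-is\Delta}F(v_n^k(s))\,ds .
\]
For fixed $k$, Lemma \ref{local}(i) and \eqref{holder} show that $1_{(-t_n^k,0)}F(v_n^k)$ is bounded in $L^{\bq'}_{t,x}L^2_y$. It therefore converges weakly there to $1_{(-t^k,0)}F(v^k)$. The integral is a bounded linear map from this space to $L^2$, so
\[
\psi^k=v^k(0)-i\int_{-t^k}^0e^{-is\Delta}F(v^k(s))\,ds=\lim_{t\to t^k}e^{it\Delta}v^k(-t)\quad\text{strongly in }L^2 .
\]
Conservation of mass for $v^k$ gives $\|\psi^k\|_2=\|v^k(0)\|_2\geq\eta'$, as claimed.

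The functions $\varphi_n^k=e^{-it_n^k\Delta}\tau_{-x_n^k}\psi^k$ satisfy $\la u_n(0),\varphi_n^k\ra\to\|\psi^k\|_2^2$. For inequivalent indices they are asymptotically orthogonal by \eqref{weakzero}. Bessel's inequality thus shows that there are finitely many equivalence classes. Fix $k$ in an infinite class. For $l\approx k$ with $l>k$, the time $s_l=\lim_n(t_n^l-t_n^k)$ satisfies $s_l\geq(l-k-1)\eta'$ and $[v^k(s_l)]\geq\eta'$. By Lemma \ref{local}(iii), $v^k$ does not scatter forward. We take $(t_n,x_n)=(t_n^k,x_n^k)$.
\end{proof}

\section{Variational analysis and virial estimates}\label{sec var}
If $0<\|u\|_{H^1}\leq A$, Sobolev's inequality for $u^\lambda$ with $\lambda=AK(u)^{-1/2}$ gives
\begin{equation}\label{gn}
N(u)\lesssim A^{r-\kappa}K(u)^{\kappa/2}.
\end{equation}
Since $\kappa>2$, there is $k_A>0$ such that
\begin{equation}\label{smallK}
\|u\|_{H^1}\leq A,\quad K(u)\leq k_A\quad\Longrightarrow\quad Q(u)\geq K(u)/2 .
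\end{equation}
For $u\neq0$, the function $\lambda\mapsto E(u^\lambda)=\frac12\lambda^2K+\frac12Y-\lambda^\kappa N$ is maximal at the unique zero $\lambda(u)$ of $Q(u^\lambda)$. Explicitly,
\begin{equation}\label{J}
J(u):=\max_{\lambda>0}E(u^\lambda)=\tfrac12Y(u)+\theta\lambda(u)^2K(u),\qquad\lambda(u)=\Big(\frac{K(u)}{\kappa N(u)}\Big)^{\frac1{\kappa-2}}.
\end{equation}
The scaling preserves $M$ and $P$. Consequently
\begin{equation}\label{trap}
m(c,p)=\inf_{\cS(c,p)}J,\qquad\text{and}\qquad Q(u)<0\ \Longrightarrow\ \cI(u)>m(u).
\end{equation}
Since $J(|u|)\leq J(u)$, we also have $m(c,0)=\inf_{M=c}J=m_c$. Each $\cS(c,p)$ contains functions
\begin{equation}\label{twomode}
\chi(x)\big(ae^{iky}+be^{i(k+1)y}\big),\qquad k=\lfloor p/c\rfloor,\quad a,b\geq0,
\end{equation}
with any given $L^2$-normalized $\chi\in C_c^\infty(\R^d)$. In particular $m$ is locally bounded.

\begin{lemma}[Continuity and subadditivity]\label{subadd}
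The function $m$ is continuous, and for all $g\in H^1$
\[
m(c+M(g),p+P(g))\leq m(c,p)+\tfrac12Y(g).
\]
In particular $c\mapsto m_c$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $(c,p)$ and $(c',p')$ lie in a fixed compact subset of $(0,\infty)\times\R$, at distance at most $\vare^2\ll1$. Choose $f\in\cS(c,p)$ with $Q(f)=0$ and $E(f)\leq m(c,p)+\vare$. Then $\|f\|_{H^1}\lesssim1$, and $K(f)=\kappa N(f)\gtrsim1$ by \eqref{smallK}. The pair $(c'',p'')=(c',p')-(1-\vare)(c,p)$ satisfies $c''\sim\vare$ and $|p''|\lesssim\vare$. Take $h\in\cS(c'',p'')$ of the form \eqref{twomode}. We choose $\chi$ in a fixed subspace of $C_c^\infty$ of complex dimension three, orthogonal to the $k$-th and $(k+1)$-th Fourier coefficients of $f$. Then $\sqrt{1-\vare}f+h\in\cS(c',p')$ and $\|h\|_{H^1}\lesssim\sqrt\vare$. By \eqref{J}, $m(c',p')\leq m(c,p)+C\sqrt\vare$. Exchanging the two points proves continuity.

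Now let $f\in\cS(c,p)$ and $\lambda\to0$. Then $g^\lambda\wto0$ in $H^1$ and $K(g^\lambda)+N(g^\lambda)\to0$. Thus $J(f+g^\lambda)\to J(f)+\frac12Y(g)$, while $M$ and $P$ are asymptotically additive. The inequality follows by continuity of $m$.
\end{proof}

Define $\cK:=\{u\in H^1\setminus\{0\}:D(u)\geq0,\ Q(u)\geq0\}$.

\begin{lemma}[Weak limits]\label{split}
Let $f_n\wto f\neq0$ in $H^1$, with $Q(f_n)\geq0$ and $\liminf D(f_n)\geq0$. Then $f\in\cK$, $E(f)\leq\liminf E(f_n)$, $Q(f)\leq\liminf Q(f_n)$, and
\[
D(f)\geq\limsup_{n\to\infty}\big(D(f_n)+\theta K(f_n-f)\big).
\]
\end{lemma}

\begin{proof}
Let $w_n=f_n-f$. Each of $M,P,K,Y,N$ splits over $f+w_n$ up to $o(1)$; for $N$ this is the Brezis--Lieb lemma. Note that $\cI(f_n)\leq E(f_n)\leq m(f_n)+o(1)$. If $Q(w_n)<0$ along a subsequence, then Lemma \ref{subadd} and \eqref{trap} give
\[
m(f_n)\leq\cI(w_n)+\tfrac12Y(f)+o(1)=\cI(f_n)-\theta K(f)+o(1),
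\]
a contradiction. So for large $n$ we have $Q(w_n)\geq0$ and $E(w_n)\geq\frac12Y(w_n)+\theta K(w_n)$. This gives the upper bounds on $E(f)$ and $Q(f)$. Lemma \ref{subadd} also yields $m(f_n)\leq m(f)+\frac12Y(w_n)+o(1)$. Therefore
\[
D(f)\geq D(f_n)+E(w_n)-\tfrac12Y(w_n)+o(1)\geq D(f_n)+\theta K(w_n)+o(1).
\]
Finally $\cI(f)\leq\cI(f_n)-\frac12Y(w_n)+o(1)\leq m(f)+o(1)$, so $Q(f)\geq0$ by \eqref{trap}.
\end{proof}

We turn to the virial identity. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $R\geq1$ let
\[
a_R(x):=\int_0^{|x|}s\,\zeta(s/R)\,ds,\qquad Z(x):=x-\nabla a_R(x).
\]
Then $|\nabla a_R|^2\lesssim a_R\lesssim R^2$. The field $Z$ vanishes for $|x|\leq R$, and its Jacobian matrix is symmetric and nonnegative. Set
\begin{gather*}
V_R(u):=\int a_R|u|^2,\qquad W_R(u):=\int\nabla a_R\cdot j(u),\qquad e_R(u):=\int_{|x|>R}|\nabla_xu|^2+R^{-2}|u|^2+|u|^r,\\
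\cZ_R(u):=\int\sum_{k,l=1}^d\pt_kZ_l\re(\pt_ku\,\pt_l\bar u)+\frac12\nabla\diver Z\cdot\re(\bar u\nabla_xu)-\frac\alpha{2r}(\diver Z)|u|^r .
\end{gather*}
The weights do not depend on $y$, so the usual localized virial identities hold along solutions:
\begin{equation}\label{virial}
V_R'=2W_R,\qquad W_R'=2Q-2\cZ_R .
\end{equation}

For the rest of this section fix $c,p,A$, allow constants to depend on them, and put
\[
\cB:=\{u\in\cS(c,p):D(u)\geq0,\ \|u\|_{H^1}\leq A,\ K(u)\geq1/A\}.
\]
If $p\notin c\Z$, let $\cN_u$ be the real span of $u$ and $i\pt_yu$. If $p\in c\Z$, we always apply a boost to arrange $p=0$, and then we put $\cN_u=\R u$ and $\nu=0$.

\begin{lemma}[Estimates linear in the semivirial]\label{linear}
There are bounded, Lipschitz, $\G$-invariant functions $\omega,\nu:\cB\to\R$ such that, for $u\in\cB$ and $R\geq1$,
\begin{align}
D(u)&\lesssim Q(u)^2,\label{l1}\\
\|E'(u)+\omega(u)u+i\nu(u)\pt_yu\|_{H^{-1}}&\lesssim|Q(u)|,\label{l2}\\
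|W_R(u)|&\lesssim|Q(u)|\,V_R(u)^{1/2}\lesssim R|Q(u)|,\label{l3}\\
|\cZ_R(u)|&\lesssim|Q(u)|\,e_R(u)^{1/2}.\label{l4}
\end{align}
\end{lemma}

\begin{proof}
If $p\notin c\Z$, then $u$ and $i\pt_yu$ are uniformly linearly independent in $H^{-1}$. To see this, let $\mu_k$ be the mass of the $k$-th Fourier mode of $u$. Uniformly for $a^2+b^2=1$,
\[
A\|au-ib\,\pt_yu\|_{H^{-1}}\geq\sum_k|a+bk|\mu_k\geq\max\big\{|ac+bp|,\ c\min_{k\in\Z}|a+bk|\big\}\gtrsim1 .
\]
In both cases we define $\omega(u)u+i\nu(u)\pt_yu$ as the $H^{-1}$-orthogonal projection of $-E'(u)$ onto $\cN_u$. The map $E':H^1\to H^{-1}$ is Lipschitz on bounded sets, so $\omega$ and $\nu$ are bounded and Lipschitz.

The four estimates are immediate if $|Q(u)|\geq1/(2A)$. Otherwise $K(u)\sim N(u)\sim1$ and $\lambda(u)=1+O(|Q|)$. By \eqref{J}, $J$ is $C^2$ with bounded derivatives on a ball of fixed radius around $u$, and
\begin{equation}\label{Jest}
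J(u)-E(u)\lesssim Q^2,\qquad J'(u)=\tfrac12Y'(u)+\tfrac12\lambda(u)^2K'(u)-\lambda(u)^\kappa N'(u).
\end{equation}
Write $m=m(c,p)$. Since $E(u)\leq m\leq J(u)$, we obtain \eqref{l1} and $J(u)-m\lesssim Q^2$. We now use three families of variations $u_s$, along each of which $J\geq m$.

Let $h\in H^1$ be a unit vector with $\la h,\cN_u\ra=0$. The implicit function theorem gives a curve
\begin{equation}\label{curve}
u_s=u+sh+O(s^2),\qquad|s|\leq s_0,
\end{equation}
with uniform constants. It lies in $\cS(c,p)$ if $p\notin c\Z$, and in $\{M=c\}$ if $p=0$. In both cases
\[
0\leq J(u_s)-m\leq CQ^2+s\la J'(u),h\ra+Cs^2 .
\]
Optimizing in $s$ gives $|\la J'(u),h\ra|\lesssim|Q|$. Since $J'(u)=E'(u)+O(|Q|)$ in $H^{-1}$, \eqref{l2} follows by duality.

Next let $u_s=e^{isa_R}u$. This changes none of $M,P,Y,N$, and $K(u_s)=K(u)+2sW_R+s^2\|u\nabla a_R\|_2^2$. By \eqref{J}, lowering $K$ by $\beta>0$ lowers $J$ by at least $\theta\lambda(u)^2\beta$. Hence $K(u_s)\geq K(u)-CQ^2$ for all $s\in\R$. Taking the discriminant gives $W_R^2\lesssim Q^2\|u\nabla a_R\|_2^2$, and \eqref{l3} follows.

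Finally let $\Psi_s(x)=x+sZ(x)$, which is a diffeomorphism for $|s|\leq s_0$ with $s_0$ independent of $R$. Let $\varrho_s=\det\nabla\Psi_s$ and $u_s=\varrho_s^{1/2}u(\Psi_s(x),y)$. This transformation is unitary in $L^2_x$, so it preserves $M,P,Y$. A change of variables gives
\[
K(u_s)=\int\Big|\big((\nabla\Psi_s)\circ\Psi_s^{-1}\big)\nabla_xu+\tfrac12\big((\nabla\log\varrho_s)\circ\Psi_s^{-1}\big)u\Big|^2,\qquad N(u_s)=\frac1r\int(\varrho_s\circ\Psi_s^{-1})^{\alpha/2}|u|^r .
\]
Here $\Psi_s$ is the identity on $|x|\leq R$, and $Z$ is $R$ times a fixed function of $x/R$ that is linear at infinity. So the first two $s$-derivatives of both expressions are $O(e_R(u))$. Moreover $\frac d{ds}E(u_s)|_{s=0}=\cZ_R(u)$. By \eqref{Jest}, the function $g(s)=J(u_s)-m\geq0$ satisfies
\[
g(0)\lesssim Q^2,\qquad g'(0)=\cZ_R+O(|Q|e_R),\qquad|g''|\lesssim e_R .
\]
Thus $|g'(0)|\lesssim Q^2/s+se_R$ for $0<s\leq s_0$. If $|Q|\leq s_0e_R^{1/2}$, optimizing in $s$ gives \eqref{l4}. Otherwise $|\cZ_R|\lesssim e_R\lesssim|Q|e_R^{1/2}$.
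\end{proof}

By \eqref{l2}, every ground state solves \eqref{elliptic}. The equation is subcritical, so $\phi\in H^2\cap L^\infty$ by elliptic regularity. If a solution has $D(u)\geq0$ and $Q(t_0)=0$, then $u(t_0)$ is a ground state, $u$ is a travelling wave, and $Q\equiv0$. Hence \emph{the sign of $Q$ is preserved whenever $D\geq0$}. In particular $\cK$ is invariant. Solutions in $\cK$ are global and bounded in $H^1$, because $\cI\leq E$ there.

\begin{lemma}[Slow motion modulo symmetries]\label{slow}
Let $u$ be a solution with values in $\cB$ on an interval $I$. Let $\vartheta'=\omega(u)$ and $y_0'=\nu(u)$, and put $\tilde u(t)=e^{-i\vartheta(t)}u(t,x,y+y_0(t))$. Then for $s,t\in I$
\begin{gather}
\|\tilde u(t)-\tilde u(s)\|_{H^{-1}}\lesssim\Big|\int_s^t|Q|\Big|,\qquad\|\tilde u(t)-\tilde u(s)\|_{H^1}\lesssim|Q(s)|+\Big|\int_s^t|Q|\Big|,\label{speed}\\
|Q(t)|\lesssim e^{C|t-s|}|Q(s)|.\label{gronwall}
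\end{gather}
If $I=[0,\infty)$ and
\begin{equation}\label{tail}
\int_t^\infty|Q|\lesssim|Q(t)|\qquad\text{for all }t\geq0,
\end{equation}
then there are a ground state $\phi$ and $\gamma>0$ such that
\begin{equation}\label{conv}
\|u(t)-\Phi(t)\|_{H^1}\lesssim|Q(t)|,\qquad|Q(t+s)|\lesssim e^{-\gamma s}|Q(t)|\qquad(t,s\geq0).
\end{equation}
\end{lemma}

\begin{proof}
We have $i\pt_t\tilde u=E'(\tilde u)+\omega\tilde u+i\nu\pt_y\tilde u$, so \eqref{l2} gives the first estimate. Let $h=\tilde u(t)-\tilde u(s)$. Freeze $\omega,\nu$ at time $s$ and expand the conserved quantity $E+\frac\omega2M-\frac\nu2P$ around $\tilde u(s)$. By \eqref{l2},
\[
\|\nabla_{x,y}h\|_2^2\lesssim|Q(s)|\|h\|_{H^1}+\|h\|_2\|h\|_{H^1}+\|h\|_r^2 .
\]
Since $\|h\|_2+\|h\|_r\leq\vare\|h\|_{H^1}+C_\vare\|h\|_{H^{-1}}$, the second estimate follows. The functional $Q$ is Lipschitz on $\cB$, so Gronwall's inequality gives \eqref{gronwall}.

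Assume \eqref{tail} and let $\Gamma(t)=\int_t^\infty|Q|$. Then $\Gamma\lesssim-\Gamma'$, and $\Gamma\sim|Q|$ by \eqref{gronwall}. This proves the second part of \eqref{conv}. By \eqref{speed}, $\tilde u(t)$ converges in $H^1$, with error $O(|Q(t)|)$, to some $\phi_0\in\cB$. We have $Q(\phi_0)=0$, so $\phi_0$ is a ground state. As $\omega$ and $\nu$ are Lipschitz, $\vartheta(t)-\omega(\phi_0)t$ and $y_0(t)-\nu(\phi_0)t$ converge with the same error. Since $\phi_0\in H^2$, the first part of \eqref{conv} holds for a suitable $\phi\in\G\phi_0$.
\end{proof}

\begin{lemma}[Virial estimate with a moving centre]\label{moving}
For $b_0>0$ there is $\vare_0>0$ with the following property. Let $u$ be a solution with values in $\cB\cap\cK$ on $[t_1,t_2]$. Suppose that, for some $R_0\geq1$ and some points $x(t)$,
\[
[u(t)]_{x(t)}\geq b_0,\qquad e_{R_0}(\tau_{x(t)}u(t))\leq\vare_0\qquad(t_1\leq t\leq t_2).
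\]
Let $X=\sup_t|x(t)-x(t_1)|$. Then, with constants depending also on $b_0$ and $R_0$,
\begin{equation}\label{mov1}
X\lesssim1+\int_{t_1}^{t_2}Q,\qquad\int_{t_1}^{t_2}Q\lesssim(1+X)\big(Q(t_1)+Q(t_2)\big).
\end{equation}
In particular, if $Q(t_1)+Q(t_2)$ is small in terms of these constants, then
\begin{equation}\label{mov2}
\int_{t_1}^{t_2}Q\lesssim Q(t_1)+Q(t_2).
\end{equation}
\end{lemma}

\begin{proof}
If $\int_s^tQ$ is below a small constant, then \eqref{speed} and interpolation give $\|\tilde u(t)-\tilde u(s)\|_2\leq b_0/2$. Hence $[u(s)]_{x(t)}\geq b_0/2$. For small $\vare_0$ this forces $|x(t)-x(s)|\leq R_0+1$. Subdividing $[t_1,t_2]$ gives the bound on $X$. Now translate so that $x(t_1)=0$ and take $R=R_0+X$. Then $e_R(u(t))\leq\vare_0$, so $W_R'\geq Q$ by \eqref{virial} and \eqref{l4}. Integrate and use \eqref{l3}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Fix $B>0$ and let $\cK_B:=\{u\in\cK:M(u)+E(u)\leq B\}$. This set is invariant and bounded in $H^1$. By Lemma \ref{split} it contains its nonzero weak limits. Define
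\[
\delta_*:=\sup\{D(u):u\text{ is a solution in $\cK_B$ with }\|u\|_{S(\R)}=\infty\},
\]
where $\sup\emptyset=0$. This number is finite, since such solutions have mass bounded from below by Lemma \ref{local}(ii).

\begin{lemma}[Compactness of the $x$-gradient]\label{compact}
Let $u_n$ be solutions in $\cK_B$ with $D(u_n)\geq\delta_*$, such that both $\|u_n\|_{S(-\infty,0)}$ and $\|u_n\|_{S(0,\infty)}$ tend to infinity. Along a subsequence there are $x_n\in\R^d$ and a solution $v$ in $\cK_B$, scattering in neither direction, such that
\[
K(\tau_{x_n}u_n(0)-v(0))+N(\tau_{x_n}u_n(0)-v(0))\to0 .
\]
Consequently there is $b_0>0$ such that, for each $\vare>0$, the following holds for all large $R$. If $u$ is a solution in $\cK_B$ with $D(u)\geq\delta_*$, and both $\|u\|_{S(-\infty,t)}$ and $\|u\|_{S(t,\infty)}$ are at least $R$, then
\begin{equation}\label{tight}
[u(t)]>b_0,\qquad\text{and}\qquad e_R(\tau_zu(t))\leq\vare\ \text{ whenever }[u(t)]_z\geq b_0 .
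\end{equation}
\end{lemma}

\begin{proof}
Let $v_n=\tau_{x_n}u_n(t_n+\cdot)\wto v$ be given by Lemma \ref{criterion}. Then $v$ lies in $\cK_B$ and does not scatter forward, so $D(v)\leq\delta_*$. Lemma \ref{split} yields $K(v_n(0)-v(0))\to0$.

Apply Lemma \ref{criterion} to $v_n$ backward in time, and call the resulting parameters $(-s_n,z_n)$. If they were unbounded, the strong convergence of $\nabla_xv_n(0)$ and \eqref{weakzero} would give $\nabla_x\psi=0$ in (c), hence $\psi=0$. So they are bounded, the new limit is a translate of $v$, and $v$ does not scatter backward. By (b) for the original sequence and lower semicontinuity, $t_n$ is then bounded, say $t_n\to t_*$. Thus $\tau_{x_n}u_n(0)\wto v(-t_*)$. We apply Lemma \ref{split} once more, use \eqref{gn}, and rename $v(\cdot-t_*)$ as $v$.

Both parts of \eqref{tight} follow by contradiction. For the second, note that if $[u_n(0)]_{z_n}\geq b_0$, then $z_n-x_n$ is bounded by the strong convergence in $L^r$.
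\end{proof}

The lemma gives no compactness in $L^2$, since mass might escape to zero $x$-frequency. The next argument does not need it.

\begin{lemma}[Rigidity]\label{rigid}
We have $\delta_*=0$. A solution in $\cK$ that does not scatter forward satisfies \eqref{conv} after a time translation. A solution in $\cK$ that scatters in neither direction has $Q\equiv0$.
\end{lemma}

\begin{proof}
Let $u$ be a solution in $\cK_B$ with $D(u)=\delta_*$ that does not scatter forward. Then $P_x(u)=0$. Otherwise a boost with $k=0$ and $\xi=-P_x/M$ would lower $E$ and $\cI$ without changing $m(u)$ or the $S$-norm. The boosted solution would lie in $\cK_B$ by \eqref{trap}, and would have $D>\delta_*$.

By \eqref{tight} and continuity in time, after a time translation there are points $x(t)$ with
\[
[u(t)]_{x(t)}\geq b_0\quad(t\geq0),\qquad\lim_{R\to\infty}\sup_{t\geq0}e_R(\tau_{x(t)}u(t))=0 .
\]
By \eqref{gn}, $K(u(t))$ is bounded from below, so $u$ stays in some set $\cB$ for $t\geq0$.

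We claim that $\sup_{[0,T]}|x(t)|=o(T)$. Let $\chi\in C_c^\infty(B(0,2);[0,1])$ equal $1$ on $B(0,1)$. Suppose that $R=|x(T)|/4$ is large and put $\chi_T=\chi((\cdot-x(T))/R)$. Then $\int\chi_T|u(T)|^2\geq b_0^2$, while $\int\chi_T|u(0)|^2\leq b_0^2/2$. Since $P_x=0$,
\[
\Big|\frac d{dt}\int\chi_T|u|^2\Big|=2\Big|\int\big(\nabla\chi_T(x)-\nabla\chi_T(x(t))\big)\cdot j(u)\Big|\lesssim R^{-3/2}+R^{-1}e_{\sqrt R}(\tau_{x(t)}u(t))^{1/2}.
\]
The right side is $o(1/R)$, uniformly in $t$ and $T$. Hence $|x(T)|\leq C_\vare+\vare T$ for every $\vare>0$, which proves the claim.

Now \eqref{mov1} gives $\int_0^TQ=o(T)$, so $Q(T_n)\to0$ for some $T_n\to\infty$. By \eqref{l1}, $\delta_*=D(u)=0$. Taking $t_2=T_n$ in \eqref{mov2} gives \eqref{tail} at all times when $Q(t)$ is small. In particular $\int_0^\infty Q<\infty$, so \eqref{tail} holds at the other times too. Lemma \ref{slow} yields \eqref{conv}.

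Suppose that $\delta_*>0$. By time reversal there are solutions in $\cK_B$ with $D\to\delta_*$ that do not scatter forward. Lemmas \ref{criterion} and \ref{split} produce such a solution with $D=\delta_*$, contradicting what we just proved. So $\delta_*=0$ for every $B$, and the argument above applies to each solution in $\cK$ that does not scatter forward.

Finally, if $u$ scatters in neither direction, then \eqref{tight} holds at all times and $Q(t)\to0$ as $t\to\pm\infty$. So \eqref{mov2} gives $\int_\R Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is the statement that $\delta_*=0$. For the other parts write $m=m(c,p)$ and take $B=c+m$.

\emph{Upper bound in} (ii). Let $u$ be as in (i) with $D(u)\geq\delta$. For a large number $R_1$, let $I$ be the set of times $t$ at which both $\|u\|_{S(-\infty,t)}$ and $\|u\|_{S(t,\infty)}$ are at least $R_1$. It is a compact interval or empty, and by Lemma \ref{local}(ii)
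\[
\|u\|_{S(\R)}^\ba\lesssim R_1^\ba+1+|I| .
\]
By \eqref{tight}, Lemma \ref{moving} applies on $I$ with constants independent of $u$, $\delta$ and large $R_1$. Also $\sup_IQ\to0$ as $R_1\to\infty$, uniformly in $u$, because the limits $v$ in Lemma \ref{compact} have $Q=0$ by Lemma \ref{rigid}. We can therefore fix $R_1$ so that \eqref{mov2} holds for all $t_1<t_2$ in $I$. Write $I=[t_0-T,t_0+T]$, assume $T\geq1$, and let $\Gamma(s)=\int_{t_0-s}^{t_0+s}Q$. Then $\Gamma\lesssim\Gamma'\lesssim1$ on $[0,T]$, and $\Gamma(1)\gtrsim\sqrt\delta$ by \eqref{l1}. Hence $T\lesssim\log(1/\delta)$.

\emph{Lower bound in} (ii). Choose $f\in\cS(c,p)$ with $Q(f)=0$ and $E(f)\leq m+\delta$. Then $K(f)\sim1$ by \eqref{smallK}, and for $\lambda$ near $1$
\begin{equation}\label{nearone}
E(f)-E(f^\lambda)\sim(1-\lambda)^2,\qquad Q(f^\lambda)/(1-\lambda)\sim1 .
\end{equation}
Let $u(0)=f^\lambda$ with $\lambda=1-C\sqrt\delta$ and $C$ large. Then $D(u)\geq\delta$ and $0<Q(0)\lesssim\sqrt\delta$. Let $A$ bound $\cK_B$ in $H^1$, and decrease $k_A$, independently of $\delta$, so that $K(u(0))>k_A$. As long as $Q(t)<k_A/2$, \eqref{smallK} keeps $K(u(t))>k_A$. During this time \eqref{gronwall} applies and $\kappa N(u(t))\geq k_A/2$. By \eqref{gronwall} this lasts for a time $\gtrsim\log(1/\delta)$. Since $2<r<\ba$, interpolation with the mass gives $\|u(t)\|_{L^\ba_xL^\infty_y}\gtrsim1$ at those times.

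\emph{Part} (iii). By \eqref{nearone} with $\lambda=1+C\sqrt\delta$ and $\delta$ small, there is $g\in\cS(c,p)$ with
\begin{equation}\label{gcond}
E(g)<m,\qquad Q(g)<0,\qquad E(g)-\tfrac12Q(g)<e .
\end{equation}
We may take $g$ compactly supported. Indeed, approximate finitely many Fourier coefficients of $g$ by test functions with the same $L^2$-norms, and replace each of the others by a multiple of one fixed test function, again with the same norm. Translate so that $\int x|g|^2=0$. Then multiply $g$ by the factor $e^{i(\xi\cdot x+b|x|^2)}$ that minimizes $K$. This preserves \eqref{gcond}, since $E-\frac12Q$ does not involve $K$, and it gives $P_x(g)=0$ and $\int x\cdot j(g)=0$.

Let $u(0)=e^{-ib|x|^2}g$, where $b>0$ is chosen so that $E(u)=e$. Then $u(0)\in\cS(c,p)$ and $P_x(u)=0$, and $Q(u(0))>0$ by \eqref{gcond}. Put $z=\|xu\|_2$ and $w=e^{-iz'|x|^2/(4z)}u\in\cS(c,p)$. The virial identities $(z^2)'=4\int x\cdot j(u)$ and $(z^2)''=8Q(u)$ give
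\[
E(w)=e-\tfrac18(z')^2,\qquad zz''=4Q(w),\qquad w(0)=g,\qquad z'(0)<0 .
\]
As long as $Q(w)<0$, $z'$ decreases, so $E(w)\leq E(g)<m$. Thus $Q(w)$ can never vanish. The positive function $z$ is therefore concave with $z'(0)<0$, and the forward lifespan is finite.
\end{proof}

\section{Proof of Theorem \ref{thm class}}
We first treat bounded solutions with negative semivirial, then construct $\Phi^\pm$, and finally prove their uniqueness.

\begin{lemma}[Negative semivirial]\label{negative}
Let $u$ be a solution with $D(u)\geq0$ and $Q(0)<0$. If $u$ is bounded in $H^1$ on $[0,\infty)$, then it satisfies \eqref{conv} and is unbounded backward. If $u$ is forward global and $|x|u(0)\in L^2$, then $u$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is bounded on $[0,\infty)$. By \eqref{smallK} it stays in some $\cB$. Let $\beta=(V_R/R^2)^{\sigma}$ with a small fixed $\sigma>0$. Since $a_R\geq R^2/8$ for $|x|\geq R/2$, interpolation gives
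\[
\|u\|_{L^2(|x|>R/2)}+\|u\|^r_{L^r(|x|>R/2)}\lesssim\beta .
\]
The first term of $\cZ_R$ is nonnegative, so $-\cZ_R\lesssim\beta$. Test \eqref{l2} with $\chi u$, where $\chi(x)$ is a cutoff equal to $0$ for $|x|\leq R/2$ and to $1$ for $|x|\geq R$. This gives $e_R\lesssim|Q|+\beta$. With \eqref{l4} we get
\[
-\cZ_R\lesssim\min\big\{\beta,\ |Q|(|Q|+\beta)^{1/2}\big\}\lesssim\beta^{1/4}|Q|,
\]
as one sees by distinguishing whether $|Q|\geq\beta^{1/2}$. Hence there is $\vare>0$, independent of $R$, such that $W_R'\leq-|Q|$ whenever $V_R\leq\vare R^2$.

By dominated convergence $V_R(0)=o(R^2)$ and $W_R(0)=o(R)$. For large $R$ let $[0,T)$ be the maximal interval on which $V_R<\vare R^2$. On it $W_R$ decreases, and by \eqref{l3}
\[
(V_R^{1/2})'\leq C|Q|\leq-CW_R' .
\]
As long as $W_R\geq0$, this gives $V_R^{1/2}\leq V_R(0)^{1/2}+CW_R(0)=o(R)$. Once $W_R<0$, the quantity $V_R$ decreases. So $T=\infty$. The nonnegative function $V_R$ is then concave on $[0,\infty)$, which forces $W_R\geq0$. Hence
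\[
0<\int_t^\infty|Q|\leq W_R(t)\lesssim R|Q(t)|,
\]
and Lemma \ref{slow} gives \eqref{conv}. We have shown that $W_R(0)>0$ for all large $R$. Backward boundedness would give $W_R(0)<0$ for all large $R$, which is impossible.

If $u$ is forward global with finite variance, then $(\|xu\|_2^2)''=8Q<0$ implies $\int_0^\infty|Q|<\infty$. So every sufficiently late interval of a given length contains a time at which $\cI=E+|Q|/\kappa\leq E+1$. The local theory then bounds $u$ on $[0,\infty)$.
\end{proof}

\begin{lemma}[Special solutions]\label{special}
Let $\phi$ be a ground state. For each sign there is a solution $\Phi^\pm$ with $\pm Q>0$ that satisfies \eqref{conv} for this $\phi$. The same is true backward in time.
\end{lemma}

\begin{proof}
By time reversal it suffices to prove the backward statement. Let $\phi\in\cS(c,p)$ and $\mathrm d(f)=\dist_{H^1}(f,\G\phi)$. Fix $R$ large and $\vare$ small. Then all $f\in\cS(c,p)$ with $D(f)\geq0$ and $\mathrm d(f)\leq\vare$ lie in one set $\cB$ and satisfy $|\cZ_R(f)|\leq|Q(f)|/2$, by \eqref{l4}. For solutions staying among such $f$ on $[t_1,t_2]$, \eqref{virial} and \eqref{l3} give
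\begin{equation}\label{nbhd}
\int_{t_1}^{t_2}|Q|\lesssim|Q(t_1)|+|Q(t_2)| .
\end{equation}

Let $u_n(0)=\phi^{\lambda_n}$ with $\lambda_n=1\mp1/n$, and write $Q_n(t)=Q(u_n(t))$. Then $D(u_n)>0$, $\pm Q_n>0$ and $Q_n(0)\to0$. Let $T_n$ be the first positive time at which $\mathrm d(u_n)=\vare$. It is finite by \eqref{l1} and \eqref{nbhd}, and $T_n\to\infty$ by \eqref{speed} and \eqref{gronwall}. On $[0,T_n]$ the function $\Gamma_n(t)=\int_0^t|Q_n|$ is uniformly bounded and satisfies $\Gamma_n\leq C\Gamma_n'+o(1)$. Hence $\Gamma_n(T_n-s)\lesssim e^{-s/C}+o(1)$, and by \eqref{speed}
\[
\mathrm d(u_n(T_n-s))\lesssim e^{-s/C}+o(1)\qquad(0\leq s\leq T_n).
\]

Pass to a limit $u_n(T_n+\cdot)\wto U$ on $(-\infty,0]$. As $\G\phi$ is compact, $\mathrm d(U(-s))\leq\min\{\vare,Ce^{-s/C}\}$. So $U$ has the same $M,P,E$ as $\phi$. Convergence of the masses gives $u_n(T_n)\to U(0)$ in $L^2$ and in $L^r$. Convergence of the energies then gives convergence in $H^1$. Thus $\mathrm d(U(0))=\vare$ and $\pm Q(U(0))\geq0$. The last inequality is strict, since $\mathrm d$ would otherwise be constant along $U$. By \eqref{nbhd} and Lemma \ref{slow}, $U$ satisfies the backward version of \eqref{conv} with a ground state in $\G\phi$. It remains to apply an element of $\G$.
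\end{proof}

Fix a ground state $\phi$. Let $\cN=\cN_\phi$, let $\cT=\{h\in H^1:\la h,\cN\ra=0\}$, and define the real-linear symmetric operator
\[
L:=-\Delta+\omega+i\nu\pt_y-F'(\phi).
\]
Since $F'(\phi)$ is bounded, $i\pt_th=Lh$ generates a strongly continuous group $\cU(t)$ on $L^2$ and on $H^2$, hence on $H^1$. It preserves $\la Lh,g\ra$ and $\la ih,g\ra$, and by the latter it extends to $H^{-1}$. The symmetries of \eqref{elliptic} give $L(i\cN)=0$. Thus $\la\cU(t)h,n\ra$ is constant for $n\in\cN$, and $\cT$ is invariant. We write solutions of \eqref{nls} in the moving frame as
\begin{equation}\label{frame}
e^{-i\omega t}u(t,x,y+\nu t)=\phi+h(t),\qquad i\pt_th=Lh-\big(F(\phi+h)-F(\phi)-F'(\phi)h\big).
\end{equation}

\begin{lemma}[The linearized flow]\label{trichotomy}
There are $\mu>0$ and $e_\pm\in H^1$ with $\cU(t)e_\pm=e^{\pm\mu t}e_\pm$ and $\la e_+,ie_-\ra\neq0$. The projections
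\[
\Pi_\pm h=\frac{\la h,ie_\mp\ra}{\la e_\pm,ie_\mp\ra}e_\pm,\qquad\Pi_0=1-\Pi_+-\Pi_-
\]
commute with $\cU$, and $\|\cU(t)\Pi_0\|_{L^2\to L^2}\lesssim(1+|t|)^3$.
\end{lemma}

\begin{proof}
\emph{Step 1: the index.} Let $h\in\cT$ with $\la Q'(\phi),h\ra=0$, and let $u_s$ be the curve \eqref{curve} through $\phi$. Then $Q(u_s)=O(s^2)$, so by \eqref{Jest}
\[
0\leq J(u_s)-J(\phi)=E(u_s)-E(\phi)+O(s^4)=\tfrac12s^2\la Lh,h\ra+o(s^2).
\]
Hence $L$ is not negative definite on any plane in $\cT$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\la L\cdot,\cdot\ra$ vanishes on a plane in $\cT$, then the plane contains some $h\neq0$ for which $\cU(t)h$ is affine in $t$.
\end{itemize}
Indeed, if $Lh\in\cN$, then $\cU(t)h=h-itLh$. If the plane contains no such $h\neq0$, then for a basis $h_1,h_2$ we can find $g_1,g_2\in\cT$ with $\la Lh_k,g_l\ra=\delta_{kl}$. But then $L$ is negative definite on the span of the vectors $h_k-\vare g_k$ for small $\vare>0$, a contradiction.

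\emph{Step 2: the eigenfunctions.} Let $\mathcal E$ be the invariant space of all $h$ with $\cU(t)h\to0$ in $H^1$ as $t\to+\infty$. By the conservation laws, $\mathcal E\subset\cT$ and $\la L\cdot,\cdot\ra$ vanishes on $\mathcal E$. So $\dim\mathcal E\leq1$ by $(*)$. Now write $u=\Phi^+$ as in \eqref{frame}. By \eqref{conv}, a subsequence of $h(n)/Q(n)$ has a weak limit $g$ in $H^1$, and $\la Q'(\phi),g\ra=1$. The nonlinear term in \eqref{frame} is $o(\|h\|_{H^1})$ in $H^{-1}$, so $h(n+s)/Q(n)\wto\cU(s)g$. By \eqref{conv}, $\|\cU(s)g\|_{H^1}\lesssim e^{-\gamma s}$. Thus $\mathcal E$ is spanned by $e_-:=g$, and $\cU(t)e_-=e^{-\mu t}e_-$ for some $\mu>0$.

Arguing backward in time we find $e_+\in\cT\setminus\{0\}$ with $\cU(t)e_+=e^{\mu't}e_+$, $\mu'>0$, and $\la Le_+,e_+\ra=0$. By $(*)$ we have $\la Le_+,e_-\ra\neq0$. This quantity is conserved, so $\mu'=\mu$. Since $Le_\pm=\pm i\mu e_\pm$, we get $\la e_+,ie_-\ra\neq0$. The projections commute with $\cU$ because $\la i\cdot,\cdot\ra$ is conserved.

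\emph{Step 3: the remaining directions.} The space $\cT_0=\cT\cap\Pi_0H^1$ is $L$-orthogonal to the span of $e_\pm$, which contains a negative direction. So $L\geq0$ on $\cT_0$ by Step 1. Let $h(t)=\cU(t)h_0$ with $h_0\in\cT_0$ and $\|h_0\|_{H^1}=1$. The Cauchy--Schwarz inequality for this nonnegative conserved form gives
\[
|\la Lh(t),g\ra|=|\la Lh(t),\Pi_0g\ra|\lesssim\|g\|_{H^1}\qquad(g\in\cT).
\]
In other words $\dist_{H^{-1}}(\pt_th,i\cN)\lesssim1$. So the component $h^\perp$ of $h$ that is $H^{-1}$-orthogonal to $i\cN$ satisfies $\|h^\perp(t)\|_{H^{-1}}\lesssim1+|t|$. We have $Lh^\perp=Lh$, and $\la Lh^\perp,h^\perp\ra=\la Lh_0,h_0\ra$. The elementary inequality
\[
\|g\|_{H^1}^2\lesssim|\la Lg,g\ra|+\|g\|_{H^{-1}}^2
\]
therefore gives $\|\pt_th\|_{H^{-1}}\lesssim\|h^\perp\|_{H^1}\lesssim1+|t|$. Integrating and using the inequality again, we get $\|h(t)\|_{H^1}\lesssim(1+|t|)^2$.

The space $\cT_0$ has finite codimension in $\Pi_0H^1$. By density it has a complement inside the domain of the generator of $\cU$ on $\Pi_0H^1$. For $h$ in this complement $-iLh\in\cT_0$, so one more integration gives $\|\cU(t)\Pi_0\|_{H^1\to H^1}\lesssim(1+|t|)^3$. Duality with respect to $\la i\cdot,\cdot\ra$ gives the same bound on $H^{-1}$, and interpolation gives it on $L^2$.
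\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
A solution $u$ for which $\|u(t)-\Phi(t)\|_{H^1}$ decays exponentially as $t\to+\infty$ is equivalent to $\Phi$, $\Phi^+$ or $\Phi^-$.
\end{lemma}

\begin{proof}
Take two such solutions, written as in \eqref{frame} with remainders $h_1$ and $h_2$. The difference $z=h_1-h_2$ solves $i\pt_tz=Lz-\mathcal Vz$, where $\mathcal V$ is a real-linear multiplication operator with
\[
|\mathcal V|\lesssim(|h_1|+|h_2|)^{\alpha_0}(|\phi|+|h_1|+|h_2|)^{\alpha-\alpha_0},\qquad\alpha_0=\min\{1,\alpha\}.
\]
The $h_k$ are bounded in $X^1(n,n+1)$, so their $S(n,n+1)$-norms decay exponentially by Lemma \ref{embedding}. The group $\cU$ obeys the Strichartz estimates on unit intervals, because $F'(\phi)$ is bounded and the norms are $\G$-invariant. With \eqref{holder} we obtain, for some $\gamma'>0$ and all large $n$,
\begin{equation}\label{step}
\sup_{0\leq s\leq1}\|z(n+s)-\cU(s)z(n)\|_2\lesssim e^{-\gamma'n}\|z(n)\|_2 .
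\end{equation}

Let $g_n=z(n+1)-\cU(1)z(n)$. Suppose that $\|z(n)\|_2\lesssim e^{-\beta n}$ with $\beta>0$, so that $\|g_n\|_2\lesssim e^{-(\beta+\gamma')n}$. The norm of $\cU(-k)(1-\Pi_-)$ grows at most polynomially for $k\geq0$. Hence, in $L^2$,
\begin{gather*}
(1-\Pi_-)z(n)=-\sum_{k\geq n}\cU(n-k-1)(1-\Pi_-)g_k=O(e^{-(\beta+\gamma')n}),\\
e^{\mu(n+1)}\Pi_-z(n+1)-e^{\mu n}\Pi_-z(n)=O(e^{(\mu-\beta-\gamma')n}).
\end{gather*}
If $\beta+\gamma'\leq\mu$, these relations allow us to replace $\beta$ by $\beta+\gamma'/2$. After finitely many steps $\beta+\gamma'>\mu$. They then show, together with \eqref{step}, that $e^{\mu t}z(t)\to be_-$ in $L^2$ for some $b\in\R$.

If $b=0$, the bound $\|\cU(-k)\|\lesssim e^{\mu k}$ gives $z(n)=-\sum_{k\geq n}\cU(n-k-1)g_k$. So the finite quantity $\zeta_n=\sup_{k\geq n}e^{\mu k}\|z(k)\|_2$ satisfies $\zeta_n\lesssim e^{-\gamma'n}\zeta_n$, and $z=0$.

Taking $h_2=0$ attaches a number $b(u)$ to each solution as in the statement, and we have just seen that $b(u)$ determines $u$. A time shift by $s$ in the moving frame produces an equivalent solution and multiplies $b$ by $e^{-\mu s}$. So the sign of $b$ determines the equivalence class, and there are at most three classes. The solutions $\Phi,\Phi^+,\Phi^-$ are inequivalent, as the signs of their semivirials differ.
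\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
Lemma \ref{special} provides $\Phi^\pm$. Their backward behaviour follows from Lemmas \ref{rigid} and \ref{negative}. Part (ii) was noted after Lemma \ref{linear}. Part (i) follows from Lemmas \ref{rigid} and \ref{unique}, and part (iii) from Lemmas \ref{negative} and \ref{unique}.
\end{proof}

\section{Proof of Theorem \ref{thm var}}
We begin by describing minimizing sequences. Let $f_n\in\cS(c,p)$ with $Q(f_n)=0$ and $E(f_n)\to m(c,p)$. The sequence is bounded in $H^1$, and $K(f_n)=\kappa N(f_n)\gtrsim1$ by \eqref{smallK}. Summing Sobolev's inequality over unit cubes shows that $[f_n]\gtrsim1$. So, after translations and along a subsequence, $f_n\wto\phi\neq0$. Lemma \ref{split} gives $Q(\phi)=0$ and $D(\phi)\geq0$. Hence $D(\phi)=0$, $\phi$ is a ground state in some $\cS(c',p')$, and $K(f_n-\phi)\to0$.

Passing to a further subsequence, let $\mu_k$ be the limit of the mass of the $k$-th Fourier mode of $f_n-\phi$. Since $Y(f_n)$ is bounded,
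\begin{equation}\label{relaxed}
M(\phi)+\sum_k\mu_k=c,\qquad P(\phi)+\sum_kk\mu_k=p,\qquad J(\phi)+\frac12\sum_kk^2\mu_k\leq m(c,p).
\end{equation}
By Lemma \ref{subadd}, the reverse inequality holds for every nonzero function and nonnegative sequence satisfying the two constraints. So $(\phi,(\mu_k))$ minimizes $J+\frac12\sum k^2\mu_k$ under these constraints.

\begin{proof}[Proof of Theorem \ref{thm var}]
(i) For $u\in\cS(c,p)$ we have $K(u)\geq K(|u|)$ and, by Cauchy--Schwarz,
\[
Y(u)=Y(|u|)+\int_{u\neq0}\frac{(\im\bar u\pt_yu)^2}{|u|^2}\geq Y(|u|)+\frac{p^2}c .
\]
So $J(u)\geq J(|u|)+p^2/(2c)$, which proves the inequality. Equality for $p\in c\Z$ follows from $m(c,0)=m_c$ and periodicity. Conversely, by \eqref{relaxed} and Cauchy--Schwarz,
\[
m(c,p)\geq J(|\phi|)+\frac{p'^2}{2c'}+\frac12\sum_kk^2\mu_k\geq m_{c'}+\frac{p^2}{2c}\geq m_c+\frac{p^2}{2c}.
\]
Suppose that equality holds throughout. Then $K(|\phi|)=K(\phi)$, the function $|\phi|$ is a ground state in $\cS(c',0)$, and $\im\bar\phi\pt_y\phi=(p/c)|\phi|^2$. The function $|\phi|$ solves \eqref{elliptic} with $\nu=0$, so it is positive by the strong maximum principle. For almost every $x$ the curve $y\mapsto\phi(x,y)$ thus has winding number $p/c$, and $p\in c\Z$.

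(ii) Let $k=\lfloor p/c\rfloor$. Since $(n-k)(n-k-1)\geq0$ for $n\in\Z$, we have $\frac12Y\geq\ell(c,p)$ on $\cS(c,p)$, with equality for the functions \eqref{twomode}. Applied to $f_n$, this gives $m(c,p)\geq\ell(c,p)+\theta K(\phi)$. One of the two modes in \eqref{twomode}, say $k_*$, carries a mass $c_*\geq c/2$. Apply Lemma \ref{subadd} at $(c_*,k_*c_*)$, with $g$ equal to the other mode. By (i) we get
\begin{equation}\label{Kbound}
0<\theta K(\phi)\leq m(c,p)-\ell(c,p)\leq m_{c_*}\leq m_{c/2}.
\end{equation}

(iii) For $p\in c\Z$ we use Theorem \ref{thm luo} and a boost. Let $p\notin c\Z$, and suppose that $m(c,p)$ is not attained. Then some $\mu_k$ is positive, and after a boost we may assume $\mu_0>0$. In the problem \eqref{relaxed} we vary $\phi$, $\mu_0$, and one further positive $\mu_k$ if there is one. The two constraints are independent: this is clear if two of the $\mu_k$ vary, and otherwise $P(\phi)=p\neq0$ gives $\pt_y\phi\neq0$. The Lagrange rule yields \eqref{elliptic}, and the variation of $\mu_0$ shows that $\omega=0$. Thus
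\begin{equation}\label{zero}
L_-\phi=0,\qquad L_-:=-\Delta+i\nu\pt_y-|\phi|^\alpha .
\end{equation}
Changes of mass can be absorbed by $\mu_0$. So, as in Step 1 of Lemma \ref{trichotomy}, the form
\[
\la Lh,h\ra=\la L_-h,h\ra-\alpha\int|\phi|^{\alpha-2}(\re\bar\phi h)^2
\]
is nonnegative when $\la P'(\phi),h\ra=\la Q'(\phi),h\ra=0$. If $\la L_-g,g\ra<0$ for some $g$, this form would be negative definite on the three-dimensional space $\C g+\R\phi$, which is impossible. Hence
\begin{equation}\label{pos}
L_-\geq0 .
\end{equation}
For $d\leq2$ there are test functions $\chi_n(x)$ tending to $1$ locally with $\|\nabla\chi_n\|_2\to0$. They contradict \eqref{pos}, which settles this case.

Let $d\geq3$. Testing \eqref{pos} with $\chi(x/R)e^{\pm iy}$ and letting $R\to\infty$ gives $|\nu|\leq1$. After a reflection in $y$ we have $0\leq\nu\leq1$. Let $\phi_k$ be the $k$-th Fourier mode of $\phi$. Testing \eqref{zero} with $\phi$ and using $K=\kappa N$, we find
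\begin{equation}\label{modes}
\sum_k(k^2-\nu k)\|\phi_k\|_2^2=(r-\kappa)N(\phi).
\end{equation}
All terms are nonnegative, and $k^2-\nu k\geq k^2/2$ for $k\neq1$. We show that this situation cannot occur along a sequence of pairs $(c,p)$ with $c\to0$ or $c\to\infty$.

\emph{Small mass.} For a fixed $f\in C_c^\infty(\R^{d+1})$ of unit mass, the function $\vare^{-2/\alpha}f(\cdot/\vare)$ has mass $\vare^{2s_*}$ and $J\sim\vare^{2s_*-2}$. So $m_c\lesssim c^{1-1/s_*}$ for small $c$. Now define $\vare$ by $\vare^{2s_*}=c'\leq c$. By \eqref{Kbound} at $(c',p')$ and by \eqref{modes}, $K(\phi)+Y(\phi)\lesssim\vare^{2s_*-2}$. The functions $W=\vare^{2/\alpha}\phi(\vare\,\cdot)$ are thus bounded in $H^1(\R^d\times\vare^{-1}\T)$, and they satisfy $K(W)=\kappa N(W)$. The Sobolev constants of these domains are uniform, so \eqref{gn} gives $N(W)\gtrsim1$. After translations in $(x,y)$, they have a nonzero weak limit $W_0\in H^1(\R^{d+1})$ as $c\to0$. By \eqref{zero}, $-\Delta W_0=|W_0|^\alpha W_0$. Since $r<2(d+1)/(d-1)$, Pohozaev's identity forces $W_0=0$, a contradiction.

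\emph{Large mass.} For fixed $f=f(x)$, \eqref{J} gives $J(\sqrt cf)\sim c^{1-\alpha/(\kappa-2)}$. So $m_c\to0$ as $c\to\infty$, and $N:=N(\phi)\to0$ by \eqref{Kbound}. Write $w=\phi_0+\phi_1=a(x)+b(x)e^{iy}$. By \eqref{modes}, $\|\phi-w\|_{H^1}^2\lesssim N$, so $\|\phi-w\|_r=o(\|\phi\|_r)$. Testing \eqref{zero} with $\phi-a$ therefore gives
\[
K(b)+(r-\kappa)N\leq\int|\phi|^\alpha|b|^2+\int|w|^\alpha\beta+o(N),\qquad\beta:=\re(\bar abe^{iy}).
\]
By \eqref{pos}, $K(b)\geq\int|\phi|^\alpha|b|^2$. To bound the remaining integral, note that $\pt_y^2\beta=-\beta$ and $|w|^2=|a|^2+|b|^2+2\beta$, and that
\[
4(\pt_y\beta)^2=4|ab|^2-4\beta^2\leq|w|^2(|w|^2-4\beta).
\]
Integrating by parts in $y$,
\[
\int|w|^\alpha\beta=\alpha\int|w|^{\alpha-2}(\pt_y\beta)^2\leq\frac\alpha4\|w\|_r^r-\alpha\int|w|^\alpha\beta .
\]
Since $\|w\|_r^r=rN+o(N)$, we conclude that $r-\kappa\leq\frac{\alpha r}{4(\alpha+1)}<\frac\alpha2$. But $\alpha<\frac4{d-1}$ means exactly that $r-\kappa>\frac\alpha2$. This contradiction completes the proof.
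\end{proof}

\end{document}
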